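\documentclass[notitlepage,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dmult}{dmult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inv}{inv}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\mle}{\preccurlyeq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{#1:} \emph{#2}\quad}
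\numberwithin{equation}{section}

\begin{document}

\title{Epimorphisms of profinite groups\\ beyond the first fundament}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haran classified the fundamental epimorphisms of profinite groups by multiplicities and supports. We extend the classification to homogeneous epimorphisms and to fiber products of arbitrary epimorphisms with finite kernel. We also find its limit: a class of epimorphisms onto a given group, closed under quotients and subdirect products, can be classified by cardinal invariants if and only if all its members are such fiber products.
\end{abstract}

\section*{Introduction}

Large Galois groups are often identified by counting the solutions of their finite embedding problems. Theorems of Iwasawa and Chatzidakis recognize free profinite groups in this way, and cardinal invariants of Melnikov tell their normal subgroups apart (\cite[Chapters 24, 25]{FJ}, \cite[Chapter 8]{RZ}). Haran \cite{H1} has recently set up a relative theory, whose objects are the \emph{covers} of a group $G$, that is, the epimorphisms $\pi\colon H\onto G$. He has applied it to smallest embedding covers in \cite{H2}.

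A cover is \emph{fundamental} if it is a fiber product of covers whose kernels are minimal normal subgroups. The main theorem of \cite{H1} says that such a cover is determined by a family $\inv(\pi)$ of cardinals, the \emph{multiplicities}, and of subspaces of groups $H^2(G,A)$, the \emph{supports}. For fundamental $\pi,\pi'$ and a given $\theta_0$, these invariants also decide whether there is $\theta$ such that
\begin{equation}\label{square}
\xymatrix@=20pt{
H \ar@{>>}[rr]^{\theta} \ar@{>>}[d]_{\pi} && H' \ar@{>>}[d]^{\pi'}\\
G \ar@{>>}[rr]^{\theta_0} && G'}
\end{equation}
is \emph{semi-cartesian}, that is, commutative with $\theta(\Ker\pi)=\Ker\pi'$.

A general cover is the limit of a canonical tower of fundamental covers, its \emph{fundament series}. But two steps of such towers can be compared only after the groups below them have been identified, and the outcome may depend on the identification. Trouble begins with towers of length two: $C_4^{\omega}$ and $C_4^{\omega}\times C_2$ are quotients of each other and are not isomorphic. In this paper we determine how far the word `fundamental' can be removed.

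Our first result has no hypothesis on the covers $H,H'$ of $G$. Suppose that $\inv(\alpha')\le\inv(\alpha)$ whenever $\alpha\colon H\onto E$ and $\alpha'\colon H'\onto E$ are epimorphisms over $G$ onto a cover with finite kernel. Then $H'$ is a quotient of $H$ over $G$, and if equality always holds, the two covers are isomorphic (Theorem~\ref{comparison}). Call $\pi$ \emph{homogeneous} if the automorphisms of $H$ over $G$ act transitively on the epimorphisms onto each such $E$. Fundamental covers are homogeneous, and so are universal Frattini covers and all epimorphisms from finitely generated free profinite groups. For homogeneous $\pi$ and \emph{arbitrary} $\pi'$ we obtain a necessary and sufficient condition for the existence of \eqref{square}; this criterion is valid for no other $\pi$ (Theorem~\ref{criterion}). We then list all homogeneous covers, of any rank and length. They correspond bijectively to amalgamation classes equipped with a freely chosen family of infinite cardinals (Theorem~\ref{classification}).

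Our second result replaces minimal normal subgroups by arbitrary finite kernels: fiber products of covers with finite kernel are classified by suitable multiplicities and supports (Theorem~\ref{blocks}). The factors are far from unique, even when their kernels are non-abelian. For instance, the covers $Q_8\times C_2$ and $Q_8\circ C_4$ of $C_2$, with kernel $Q_8$, are not isomorphic, but the fiber product of either with $C_4\onto C_2$ is $Q_8\times C_4$.

Our third result is that the second one has the exact range. Let $\calF$ be a \emph{formation} of covers of $G$, a class closed under quotients and subdirect products. Then $\calF$ can be classified by cardinal invariants if and only if it consists of fiber products of covers with finite kernel, and we give a test for this in terms of the members with finite kernel (Theorem~\ref{dichotomy}). For every $G$, the covers of length at most two fail the test. Nor can any family of cardinal invariants decide, by comparison of values, which of them is a quotient of which (Proposition~\ref{no order}). We leave open for which formations this last problem alone has a solution.

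Several special cases and methods are older. A homogeneous cover of the trivial group has the embedding property, and the model theory of such groups is due to Chatzidakis \cite{Ch}. For countably based groups Theorem~\ref{classification} is Fra\"\i ss\'e's theorem in dual form. Theorem~\ref{blocks} is of Krull--Schmidt type; see Azumaya \cite{Az} for modules and Bar-On and Nikolov \cite{BN} for small profinite groups. Its model is the classification of free resolutions of abelian groups by Hill and Megibben \cite{HM}. The module-theoretic part of Theorem~\ref{dichotomy} adapts the theory of pure semisimplicity (\cite{Au}, \cite{Si}) and the ladder constructions of Eklof and Shelah (see \cite{EM}). That profinite groups at large are as complicated as graphs is known from the coding of Cherlin, van den Dries and Macintyre (\cite[Chapter 28]{FJ}, \cite{Ra}). The new point here is the location of the boundary.

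\bigskip

We adopt the following conventions. Groups are profinite, maps between them continuous, and subgroups, including commutator subgroups, closed. We often denote a cover by its domain. A homomorphism between covers of $G$ is \textbf{over $G$} if it commutes with the maps to $G$. If there is an epimorphism $H\onto H'$ over $G$, we write $\pi'\mle\pi$ and say that $\pi$ \textbf{dominates} $\pi'$, or that $\pi'$ is a \textbf{subcover} of $\pi$.

A cover is \textbf{finite} if its kernel is finite, and \textbf{indecomposable} if its kernel is a minimal normal subgroup. Its \textbf{weight} is the weight of its kernel. We write $\Inf_\gamma\eta$ for the pullback of a cover $\eta$ along $\gamma$, and $\eta^{(\kappa)}$ for the fiber product of $\kappa$ copies of $\eta$.

\section{Multiplicities and supports}

\begin{Notation}
For a group $E$ let $\Lambda(E)$ consist of the isomorphism classes of finite simple $E$-modules $A$ and of indecomposable covers $\zeta$ of $E$ with non-abelian kernel. For $\lambda\in\Lambda(E)$ let $\hat\lambda$ be $A\rtimes E\onto E$ if $\lambda=A$, and $\zeta$ if $\lambda=\zeta$. Let $C(\lambda)$ be the kernel of the outer action of $E$ on $\Ker\hat\lambda$; it is open in $E$.

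An extension with centerless kernel exists and is unique for each outer action (\cite[Section IV.6]{Br}). So for $\gamma\colon X\onto E$ inflation is an injection $\gamma^*\colon\Lambda(E)\to\Lambda(X)$, whose image consists of the $\lambda$ with $\Ker\gamma\le C(\lambda)$.
\end{Notation}

\begin{Definition}
Let $\alpha\colon H\onto E$ have kernel $K$, and let $N$ be a finite $E$-module. There is an exact sequence
\begin{equation}\label{five}
H^1(E,N)\hookrightarrow H^1(H,N)\to\Hom_H(K,N)\xrightarrow{S}H^2(E,N)\to H^2(H,N),
\end{equation}
where $S(\varphi)$ is the push-out along $\varphi$ of the class of the extension $H/[K,K]$ (\cite[1.6.7 and 2.4.4]{NSW}). Let $\supp_N(\alpha)$ be the image of $S$. For a simple module $A$ let $\mult_A(\alpha)$ be the dimension of $\Ker S\cong H^1(H,A)/H^1(E,A)$ over $\End_E(A)$. For non-abelian $\zeta\in\Lambda(E)$ let $\mult_\zeta(\alpha)$ be the number of normal subgroups $U\le K$ of $H$ with $H/U\cong_E\zeta$.

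Let $\inv(\alpha)$ be the family of all $\mult_\lambda(\alpha)$, for $\lambda\in\Lambda(E)$, and all $\supp_A(\alpha)$, for simple $A$. We order these families componentwise.
\end{Definition}

These are the invariants of \cite[Definition 8.3]{H1}. They depend only on the \textbf{fundament} of $\alpha$, its largest fundamental subcover. Here is the theorem that we extend.

\begin{Theorem}[{\cite[8.4, 8.6, 8.10, 9.4]{H1}}]\label{Haran}
\leavevmode
\begin{itemize}
\item[(a)] Every family of cardinals and of $\End_E(A)$-subspaces of the $H^2(E,A)$ is $\inv(\tau)$ for a fundamental cover $\tau$ of $E$, unique up to isomorphism.
\item[(b)] If $\tau$ is fundamental and $\alpha$ is any cover of $E$, then $\tau\mle\alpha$ if and only if $\inv(\tau)\le\inv(\alpha)$.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{easy}
(a) If $\alpha'\mle\alpha$, then $\inv(\alpha')\le\inv(\alpha)$.

(b) The indecomposable subcovers of $\alpha$ are the $\hat\lambda$ with $\mult_\lambda(\alpha)>0$ and the extensions given by nonzero elements of the $\supp_A(\alpha)$.

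(c) If $\alpha$ is an inverse limit of covers $\alpha_i$, every epimorphism from $\alpha$ onto a finite cover factors through some $\alpha_i$. We have $\supp_A(\alpha)=\bigcup_i\supp_A(\alpha_i)$. Moreover, $\mult_\lambda(\alpha)$ equals $\sup_i\mult_\lambda(\alpha_i)$ if this is finite, and is infinite otherwise.
\end{Remark}

\begin{Lemma}\label{additive}
For $\alpha\colon H\onto E$, $\beta\colon E\onto D$ and $\lambda\in\Lambda(D)$,
$$\mult_\lambda(\beta\alpha)=\mult_\lambda(\beta)+\mult_{\beta^*\lambda}(\alpha).$$
\end{Lemma}

\begin{proof}
For a module $A$ use $H^1(D,A)\subseteq H^1(E,A)\subseteq H^1(H,A)$.

Let $\lambda\colon B\onto D$ have non-abelian kernel. Among the subgroups $U$ counted by $\mult_\lambda(\beta\alpha)$, exactly $\mult_\lambda(\beta)$ contain $V=\Ker\alpha$. The others satisfy $UV=\Ker\beta\alpha$, so $H/(U\cap V)\cong_E E\times_DB$. Conversely, let $U_1\le V$ with $H/U_1\cong_E E\times_DB$. Since $V/U_1$ is centerless, it has just one normal complement $U/U_1$ in $(\Ker\beta\alpha)/U_1$, namely its centralizer, and $H/U\cong_DB$. So $U\mapsto U\cap V$ is a bijection onto the set counted by $\mult_{\beta^*\lambda}(\alpha)$.
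\end{proof}

The next lemma shows that each $\lambda$ contributes to only one step of a fundament series.

\begin{Lemma}\label{once}
Let $\gamma\colon X\onto Y$ be fundamental.
\begin{itemize}
\item[(a)] Let $\beta\colon X\onto E$ and $\lambda\in\Lambda(E)$. If $\beta^*\lambda\notin\gamma^*\Lambda(Y)$, then $\mult_\lambda(\beta)=0$.
\item[(b)] Let $\rho\colon H\onto X$ be the quotient map onto the fundament of $\gamma\rho$. Then $\mult_{\gamma^*\lambda}(\rho)=0$ for all $\lambda\in\Lambda(Y)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Suppose that $X/V\cong_E\hat\lambda$ for some $V\le U=\Ker\beta$. Then $C(\beta^*\lambda)$ consists of the elements that induce inner automorphisms on $U/V$. The image in $X/V$ of a minimal normal subgroup of $X$ either equals $U/V$ or centralizes it. As $\Ker\gamma$ is generated by such subgroups, $\Ker\gamma\le C(\beta^*\lambda)$, a contradiction.

(b) Otherwise $\rho$ dominates $X\times_YB$, where $B$ is the domain of $\hat\lambda$. The resulting epimorphism $H\onto B$ over $Y$ does not factor through $\rho$. This contradicts the definition of the fundament.
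\end{proof}

\begin{Lemma}\label{support}
Let $\pi\colon H=E\times_GX\onto G$ be the fiber product of covers $\eta$ and $\xi$, and let $\alpha\colon H\onto E$ be the projection. Let $N$ be a finite $E$-module and $N_0$ the submodule fixed by $\Ker\eta$. Then $\supp_N(\alpha)$ is the image of $\supp_{N_0}(\pi)$ under $H^2(G,N_0)\to H^2(E,N)$.
\end{Lemma}

\begin{proof}
The factors of $\Ker\pi=\Ker\eta\times\Ker\xi$ commute, so $\Hom_H(\Ker\alpha,N)=\Hom_X(\Ker\xi,N_0)$. Thus $\supp_N(\alpha)$ is the image of $\supp_{N_0}(\xi)$. Finally, $\supp_{N_0}(\pi)=\supp_{N_0}(\eta)+\supp_{N_0}(\xi)$, and the first summand has image $0$.
\end{proof}

\section{Epimorphisms between arbitrary covers}

Fix covers $\pi\colon H\onto G$ and $\pi'\colon H'\onto G$. The fundament series of $\pi$ is defined by $G_0=G$ and by letting $G_{k+1}\onto G_k$ be the fundament of $H\onto G_k$. We have $H=\varprojlim G_k$ (\cite[Proposition 9.2]{H1}). Define $G'_k$ likewise for $\pi'$.

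A \textbf{finite comparison} of $\pi$ and $\pi'$ is a pair of epimorphisms $\alpha\colon H\onto E$ and $\alpha'\colon H'\onto E$ over $G$, where $E$ is a finite cover of $G$. The pair $(\pi,\pi')$ itself is one.

\begin{Theorem}\label{comparison}
The following are equivalent:
\begin{itemize}
\item[(a)] $\inv(\alpha')\le\inv(\alpha)$ for every finite comparison $(\alpha,\alpha')$.
\item[(b)] For every finite comparison $(\alpha,\alpha')$ there is $\theta\colon H\onto H'$ with $\alpha'\theta=\alpha$.
\end{itemize}
The same is true with equality in (a) and an isomorphism $\theta$ in (b). In that case every isomorphism $G_k\to G'_k$ over $G$ lifts to an isomorphism $H\to H'$.
\end{Theorem}

\begin{proof}
By Remark~\ref{easy}(a), (b) implies (a). Assume (a).

\step{Claim}{Let $\rho'\colon H'\onto G'_k$ be the quotient map and $\rho\colon H\onto G'_k$ any epimorphism over $G$. Then $\inv(\rho')\le\inv(\rho)$.}

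For $k=0$ this is a case of (a), so let $k\ge1$. Let $c\in\supp_A(\rho')$. There is a finite subcover $\beta\colon G'_k\onto E$ of $G'_k\onto G$ such that $A$ is an $E$-module and $c$ is the inflation of some $c_0\in H^2(E,A)$. By \eqref{five} and (a), $c_0\in\supp_A(\beta\rho')\subseteq\supp_A(\beta\rho)$. Hence $c\in\supp_A(\rho)$.

Let $\lambda\in\Lambda(G'_k)$. If $\lambda$ is inflated from $G'_{k-1}$, then $\mult_\lambda(\rho')=0$ by Lemma~\ref{once}(b). Otherwise write $\lambda=\beta^*\lambda_0$ for a finite subcover $\beta\colon G'_k\onto E$. By Lemma~\ref{once}(a), $\mult_{\lambda_0}(\beta)=0$. So Lemma~\ref{additive} and (a) give
$$\mult_\lambda(\rho')=\mult_{\lambda_0}(\beta\rho')\le\mult_{\lambda_0}(\beta\rho)=\mult_\lambda(\rho).$$
This proves the claim.

\smallskip
By the claim and Theorem~\ref{Haran}(b), every epimorphism $H\onto G'_k$ over $G$ lifts to $H\onto G'_{k+1}$. Starting with $\pi$ and passing to the limit, we get $H\onto H'$ over $G$. A finite comparison $(\alpha,\alpha')$ is itself a pair of covers of $E$ satisfying (a), so this gives (b).

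Suppose that equality holds in (a), and identify $G_k$ with $G'_k$ by an isomorphism over $G$. The claim applies in both directions, so $H\onto G_k$ and $H'\onto G_k$ have the same invariants. By Theorem~\ref{Haran}(a) the isomorphism lifts to $G_{k+1}\to G'_{k+1}$. We conclude as before.
\end{proof}

\section{Homogeneous covers}

\begin{Definition}
A cover $\pi\colon H\onto G$ is \textbf{homogeneous} if for every finite cover $E$ of $G$, any two epimorphisms $H\onto E$ over $G$ differ by an automorphism of $H$. (This is not the notion of the same name in \cite[Chapter 8]{RZ}.) By Theorem~\ref{comparison}, it is equivalent to require that all these epimorphisms have the same invariants.
\end{Definition}

\begin{Example}\label{examples}
(a) Let $\pi$ be fundamental, and write $\pi=\eta\alpha$ with $\eta\colon E\onto G$ finite. By \cite[Corollary 8.13]{H1}, $\alpha$ is a projection of a fiber product over $G$, so Lemma~\ref{support} gives its supports. For $\lambda\in\Lambda(G)$ we get $\mult_{\eta^*\lambda}(\alpha)$ by subtracting the finite number $\mult_\lambda(\eta)$ from $\mult_\lambda(\pi)$. The other multiplicities of $\alpha$ vanish by Lemma~\ref{once}(a). So, for fixed $\eta$, $\inv(\alpha)$ is a monotone function of $\inv(\pi)$. In particular, $\pi$ is homogeneous.

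(b) The universal Frattini cover $\tilde G\onto G$ is homogeneous. Indeed, every $\tilde G\onto E$ over $G$ is a universal Frattini cover of $E$, and that is unique (\cite[Proposition 22.6.1]{FJ}).

(c) Every epimorphism from a finitely generated free profinite group is homogeneous, by Gasch\"utz' lemma (\cite[Lemma 17.7.2]{FJ}).
\end{Example}

\begin{Theorem}\label{criterion}
Let $\pi\colon H\onto G$ be homogeneous, and let $\pi'\colon H'\onto G'$ and $\theta_0\colon G\onto G'$ be arbitrary. There is $\theta$ such that \eqref{square} is semi-cartesian if and only if $\inv(\alpha')\le\inv(\alpha)$ for every finite comparison $(\alpha,\alpha')$ of $\pi$ and $\Inf_{\theta_0}\pi'$.

If $\pi$ is not homogeneous, this equivalence fails for $\pi'=\pi$ and $\theta_0=\mathrm{id}$.
\end{Theorem}

\begin{proof}
By \cite[Lemma 2.8]{H1}, $\theta$ exists if and only if there is $\psi\colon H\onto G\times_{G'}H'$ over $G$. The condition is sufficient by Theorem~\ref{comparison}. If $\psi$ exists, then $\inv(\alpha')\le\inv(\alpha'\psi)=\inv(\alpha)$, by homogeneity.

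For $\pi'=\pi$ and $\theta_0=\mathrm{id}$ the map $\theta$ always exists. The condition is then symmetric in $\alpha,\alpha'$, so it says that $\pi$ is homogeneous.
\end{proof}

If $\pi$ and $\pi'$ are fundamental, then by Example~\ref{examples}(a) only the comparison with $E=G$ has to be tested. This is the criterion of \cite[Corollary 8.9]{H1}.

\begin{Definition}
An \textbf{amalgamation class} is a nonempty class $\calC$ of finite covers of $G$, closed under subcovers, with the following property. Given epimorphisms $B_1\onto E$ and $B_2\onto E$ over $G$ between members of $\calC$, some member of $\calC$ maps onto $B_1$ and onto $B_2$, over $G$, so that the square commutes.

A \textbf{type} of $\calC$ is an isomorphism class of pairs $(E,\lambda)$, where $\eta\colon E\onto G$ is in $\calC$, $\lambda\in\Lambda(E)$, and $C(\lambda)\cap\Ker\eta=1$. Let $d(E,\lambda)$ be the supremum of $\mult_\lambda(\beta)$ over all $\beta\colon B\onto E$ over $G$ with $B\in\calC$. A \textbf{multiplicity function} assigns to every type a cardinal $m(E,\lambda)$, which equals $d(E,\lambda)$ if this is finite, and is an arbitrary infinite cardinal otherwise.
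\end{Definition}

For a homogeneous $\pi$ let $\calC_\pi$ be the class of its finite subcovers, and put $m_\pi(E,\lambda)=\mult_\lambda(\alpha)$ for any $\alpha\colon H\onto E$ over $G$.

\begin{Theorem}\label{classification}
The map $\pi\mapsto(\calC_\pi,m_\pi)$ is a bijection from the isomorphism classes of homogeneous covers of $G$ onto the pairs consisting of an amalgamation class and a multiplicity function on it.
\end{Theorem}

\begin{proof}
All epimorphisms between covers of $G$ in this proof are over $G$. Call a cover $X$ \emph{pro-$\calC$} if its finite subcovers lie in $\calC$. Call it \emph{saturated} if, in addition, every $\alpha\colon X\onto E$ with $E\in\calC$ dominates every $\beta\colon B\onto E$ with $B\in\calC$. These $\beta$ are then exactly the finite subcovers of $\alpha$. So Remark~\ref{easy}(c) gives:
\begin{itemize}
\item[$(*)$] If $X$ is saturated, the supports of $\alpha$ depend only on $\calC$ and $E$. For a type $(E,\lambda)$, the cardinal $\mult_\lambda(\alpha)$ is $d(E,\lambda)$ if this is finite, and is infinite otherwise.
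\end{itemize}
If $Y$ is pro-$\calC$, every $\lambda\in\Lambda(Y)$ is inflated from a unique $\lambda_0\in\Lambda(E_0)$, where $E_0=Y/(C(\lambda)\cap\Ker(Y\onto G))$. We call $(E_0,\lambda_0)$ the type of $\lambda$. If $Y=E$ is a finite cover, with quotient map $\gamma\colon E\onto E_0$, then every cover $\alpha$ of $E$ satisfies
\begin{equation}\label{shift}
\mult_{\lambda_0}(\gamma\alpha)=\mult_{\lambda_0}(\gamma)+\mult_\lambda(\alpha),\qquad\mult_{\lambda_0}(\gamma)<\infty.
\end{equation}

\step{Part A}{Uniqueness.}
A homogeneous $H$ is saturated for $\calC_\pi$: given $\alpha$ and $\beta$, choose $\delta\colon H\onto B$ and move $\beta\delta$ to $\alpha$ by an automorphism. Lifting one $\alpha$ to both $B_1$ and $B_2$, and taking the image of $H$ in $B_1\times_EB_2$, we see that $\calC_\pi$ is an amalgamation class. By $(*)$, $m_\pi$ is a multiplicity function. By $(*)$ and \eqref{shift}, the pair $(\calC_\pi,m_\pi)$ determines $\inv(\alpha)$ for every $\alpha\colon H\onto E$ with $E\in\calC_\pi$. By Theorem~\ref{comparison} it determines $\pi$.

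\step{Part B}{For every amalgamation class $\calC$ and infinite $\kappa$ there is a saturated $X$ such that $\mult_\lambda(\alpha)\ge\kappa$ whenever $\alpha\colon X\onto E$ and $d(E,\lambda)=\infty$.}

Let $Y$ be pro-$\calC$, let $\alpha\colon Y\onto E$, and let $\beta\colon B\onto E$ be indecomposable with $B\in\calC$. Suppose that $Y\times_EB$ is not pro-$\calC$. Then $Y_0\times_EB\notin\calC$ for some finite subcover $Y_0$ of $Y$ through which $\alpha$ factors. The image in $Y_0\times_EB$ of an amalgam of $Y_0$ and $B$ is therefore a proper subgroup mapping onto both factors. By \cite[Proposition 2.12]{H1}, $Y_0$ dominates $B$ over $E$. Hence $\beta\mle\alpha$.

The supposition cannot hold if $\beta=\hat\lambda$ and $d(E,\lambda)=\infty$. Indeed, amalgamate $Y_0$ with a member of $\calC$ of larger $\lambda$-multiplicity over $E$. By Lemma~\ref{additive} and Remark~\ref{easy}(b), the amalgam dominates $Y_0\times_EB$.

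Put $X_0=G$. Given a pro-$\calC$ cover $X_n$, well-order the pairs $(\alpha\colon X_n\onto E,\ \beta)$ as above, up to isomorphism, repeating each $\kappa$ times. Run through this list, starting from $X_n$. At each step replace the current cover $Y$ by $Y\times_EB$ if that is pro-$\calC$, and at limit steps take inverse limits. Call the result $X_{n+1}$, and put $X=\varprojlim X_n$.

Every $\alpha\colon X\onto E\in\calC$ factors through some $X_n$, so it dominates all indecomposable $\beta$ as above. By induction on $|\Ker\beta|$, $X$ is saturated. If $d(E,\lambda)=\infty$, then $\hat\lambda^{(\kappa)}\mle\alpha$, so $\mult_\lambda(\alpha)\ge\kappa$.

\step{Part C}{Existence.}
Given $(\calC,m)$, take $X$ as in Part B with $\kappa$ at least as large as all values of $m$. We construct fundamental covers $H_{k+1}\onto H_k$, with $H_0=G$, and compatible maps $\rho_k\colon X\onto H_k$.

Call $\lambda\in\Lambda(H_k)$ \emph{new} if $k=0$ or $\lambda$ is not inflated from $H_{k-1}$. Let $H_{k+1}\onto H_k$ have the same supports as $\rho_k$. Let its $\lambda$-multiplicity be $m(E_0,\lambda_0)$ if $\lambda$ is new of type $(E_0,\lambda_0)$, and $0$ if $\lambda$ is not new. For new $\lambda$, Lemma~\ref{once}(a) gives
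\begin{equation}\label{new}
\mult_{\lambda_0}(H_k\onto E_0)=0,
\end{equation}
whence $\mult_\lambda(\rho_k)=\mult_{\lambda_0}(X\onto E_0)\ge m(E_0,\lambda_0)$. So $\rho_{k+1}$ exists by Theorem~\ref{Haran}(b). Put $H=\varprojlim H_k$ and let $\rho\colon X\onto H$ be the limit map. Then $H$ is pro-$\calC$.

Let $\alpha\colon H\onto E\in\calC$. It factors through some $H_k$. A class in $H^2(E,A)$ that vanishes over $X$ inflates to an element of $\supp_A(\rho_k)$, so it vanishes over $H_{k+1}$. Thus $\alpha$ and $\alpha\rho$ have the same supports.

Suppose that $(E,\lambda)$ is a type, and let $k$ be least such that $\alpha^*\lambda$ is inflated from $H_k$. Since $\Ker\alpha=C(\alpha^*\lambda)\cap\Ker(H\onto G)$, the map $\alpha$ factors through $H_k$. The inflation of $\lambda$ to $H_k$ is new, of type $(E,\lambda)$. Now add up multiplicities. The map $H_k\onto E$ contributes $0$ by \eqref{new}, the map $H_{k+1}\onto H_k$ contributes $m(E,\lambda)$, and $H\onto H_{k+1}$ contributes $0$ by Remark~\ref{easy}(c). So $\mult_\lambda(\alpha)=m(E,\lambda)$.

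By $(*)$ and \eqref{shift}, $\inv(\alpha)$ therefore depends only on $E$, so $H$ is homogeneous. They also show that the same multiplicities vanish for $\alpha$ and $\alpha\rho$. By Remark~\ref{easy}(b) these two covers have the same indecomposable subcovers. So $H$ is saturated, and its invariants are $(\calC,m)$.
\end{proof}

\begin{Example}
Let $G=1$ and let $\calC$ be the class of all finite groups. There are countably many types, and all $d(E,\lambda)$ are infinite. So the homogeneous groups having every finite group as a quotient correspond to the functions from a countable set to the infinite cardinals. The constant functions give the free profinite groups of infinite rank (cf.\ \cite[Section 25.1]{FJ}).
\end{Example}

\section{Fiber products of finite covers}

\begin{Definition}
A \textbf{block} is a finite cover $E\onto G$ whose kernel is nontrivial and is not the direct product of two nontrivial normal subgroups of $E$. It is \textbf{abelian} if its kernel is. A \textbf{block product} is a cover isomorphic to a fiber product of blocks or, equivalently, of finite covers. Thus $\pi\colon H\onto G$ is a block product if and only if $\Ker\pi$ is a direct product of finite normal subgroups of $H$.
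\end{Definition}

In this section $\pi\colon H\onto G$ is the fiber product of blocks $\eta_i\colon H_i\onto G$, for $i\in I$, with projections $p_i$ and kernel $K=\prod_iK_i$. For $J\subseteq I$ let $\pi_J\colon H_J\onto G$ be the fiber product over $J$. We use primes for a second block product $\pi'$.

We need Fitting's lemma (\cite[Section 3.3]{Ro}). An $H$-equivariant endomorphism of $K_i$ is nilpotent or bijective. If finitely many such endomorphisms have commuting images and their pointwise product is bijective, then one of them is bijective. Likewise, for a finite module $N$ that is indecomposable (as a direct sum), $\End_G(N)$ is local, with a finite residue field $F_N$.

\begin{Definition}\label{dmult}
(a) Let $N$ be a finite indecomposable $G$-module. Let $R_N(\pi)$ be the set of those $\varphi\in\Hom_H(K,N)=\bigoplus_i\Hom_H(K_i,N)$ that have no equivariant right inverse. Since $\End_G(N)$ is local, $\varphi\in R_N(\pi)$ if and only if no component of $\varphi$ is an isomorphism. Hence
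$$T_N(\pi)=\Hom_H(K,N)/R_N(\pi)$$
is a vector space over $F_N$, with a basis given by the $p_i$ with $K_i\cong N$. Let $W_N(\pi)\subseteq T_N(\pi)$ be the image of $\Ker S$, and put $\dmult_N(\pi)=\dim W_N(\pi)$.

(b) For finite covers $\eta,\eta'$ of $G$ write $\eta\sim_\pi\eta'$ if $\Inf_\pi\eta\cong_H\Inf_\pi\eta'$. For a non-abelian block $\zeta$ let $\dmult_\zeta(\pi)$ be the number of $i$ with $\eta_i\sim_\pi\zeta$.
\end{Definition}

We call these cardinals the \textbf{direct multiplicities} of $\pi$. For fundamental $\pi$ they equal the $\mult_\lambda(\pi)$ on $\Lambda(G)$ and vanish elsewhere.

\begin{Lemma}\label{KS}
Let $K=\prod_jL_j$ come from another presentation of $\pi$ as a fiber product of blocks. Then every $K_i$ is $H$-isomorphic to some $L_j$, and both presentations give the same $\dmult_\zeta(\pi)$.
\end{Lemma}

\begin{proof}
Let $q_j\colon K\to L_j$ be the projections. The identity of $K_i$ is the product of the endomorphisms $p_iq_j$, almost all of which are trivial. So one of them is bijective. Then $q_j$ maps $K_i$ injectively onto a direct factor of the $H$-group $L_j$, hence onto $L_j$.

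Two commuting subgroups cannot both map onto a non-abelian $L_j$. So $i\mapsto j$ is injective on the non-abelian blocks. By symmetry, each non-abelian $H$-group occurs equally often in both presentations. Finally, $p_i$ splits $\Inf_\pi\eta_i$ as $K_i\rtimes H$, with $H$ acting by conjugation. So $\Inf_\pi\eta_i$ depends only on the $H$-group $K_i$.
\end{proof}

\begin{Remark}\label{twist}
Suppose that the kernels of finite covers $\eta,\eta'$ are identified, compatibly with the outer actions of $G$, and let $Z$ be their center. Then $\eta$ and $\eta'$ differ by a class in $H^2(G,Z)$, compatibly with inflation, and this class vanishes if and only if the extensions are congruent. (Apply \cite[Theorem IV.6.6]{Br} over the finite quotients of $G$.) Hence $\eta\sim_\pi\eta'$ if and only if, for some such identification, the class lies in $\supp_Z(\pi)$. In particular, $\sim_\pi$ depends only on the supports of $\pi$.
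\end{Remark}

From now on `supports' refers to all finite modules; they are determined by those for indecomposable modules. Write $\pi\approx\pi'$ if $\pi,\pi'$ have the same supports and the same direct multiplicities. By Remark~\ref{twist}, the condition on non-abelian blocks then says that there is a bijection $i\mapsto i'$ between the non-abelian blocks of $\pi$ and $\pi'$ with $\eta_i\sim_\pi\eta'_{i'}$.

\begin{Remark}\label{relative}
For $J\subseteq I$, the projection $\alpha\colon H\onto H_J$ is the fiber product of the blocks $\Inf_{\pi_J}\eta_i$, for $i\notin J$. Its invariants are as follows.

(a) By Lemma~\ref{support}, its supports are determined by $\pi_J$ and the supports of $\pi$.

(b) For an indecomposable $G$-module $N$ we view $T_N(\pi_J)$ as a subspace of $T_N(\pi)$. The quotient is $T_N(\alpha)$, and $W_N(\alpha)$ is the image of $W_N(\pi)$ in it. Indeed, by \eqref{five} both are images of $H^1(H,N)$. For the other indecomposable $H_J$-modules, $T_N(\alpha)=0$.

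(c) $\Inf_{\pi_J}\eta\sim_\alpha\Inf_{\pi_J}\eta'$ if and only if $\eta\sim_\pi\eta'$.
\end{Remark}

\begin{Lemma}\label{exchange}
Let $\pi\approx\pi'$ and $j\in I$. Then there is $\alpha'\colon H'\onto H_j$ over $G$ which is a block product and satisfies $p_j\approx\alpha'$.
\end{Lemma}

\begin{proof}
We first find $\alpha'\colon H'\to H_j$ over $G$ that maps some $K'_{j'}$ isomorphically onto $K_j$.

\step{Part A}{$K_j$ is non-abelian.}
Let $j'$ be the partner of $j$. Then $\Inf_{\pi'}\eta_j\cong_{H'}K'_{j'}\rtimes H'$. This gives $\alpha'\colon H'\to H_j$ over $G$ and an isomorphism $\iota\colon K'_{j'}\to K_j$ with
$$\iota(hxh^{-1})=\alpha'(h)\,\iota(x)\,\alpha'(h)^{-1}\qquad(h\in H',\ x\in K'_{j'}).$$
So $\iota^{-1}\alpha'$ restricts to an equivariant endomorphism of $K'_{j'}$ which is the identity modulo the center. It is not nilpotent, hence it is bijective.

\step{Part B}{$S(R_N(\pi))=S'(R_N(\pi'))$ for every indecomposable $N$.}
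The group $R_N(\pi)$ is generated by the maps $\varphi_ip_i$, where $\varphi_i\colon K_i\to N$ is not an isomorphism. There is a homomorphism $u\colon H'\to H_i$ over $G$. If $K_i$ is non-abelian, Part A gives a surjective one. If $K_i$ is abelian, $u$ exists because the class of $\eta_i$ lies in $\supp_{K_i}(\pi)=\supp_{K_i}(\pi')$.

By naturality, $S'(\varphi_iu)=S(\varphi_ip_i)$. If $s$ were an equivariant right inverse of $\varphi_iu\colon K'\to N$, then in both cases $us$ would be an $H_i$-equivariant right inverse of $\varphi_i$. This is impossible, so $\varphi_iu\in R_N(\pi')$. The opposite inclusion follows by symmetry.

\step{Part C}{$K_j=N$ is abelian.}
Let $c=S(p_j)$ be the class of $\eta_j$. The basis vector of $T_N(\pi)$ given by $p_j$ lies in $W_N(\pi)$ if and only if $c\in S(R_N(\pi))$.

There are maps $\varphi'$ with $S'(\varphi')=c$. Suppose that all of them lie in $R_N(\pi')$. Then $\Ker S'\subseteq R_N(\pi')$, so $W_N(\pi')=0$. But also $c\in S(R_N(\pi))$ by Part B, so $W_N(\pi)\ne0$, a contradiction. Hence we may choose $\varphi'$ such that some component $K'_{j'}\to N$ is an isomorphism. As $S'(\varphi')=c$, the map $\varphi'$ extends to $\alpha'\colon H'\to H_j$ over $G$.

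\step{Part D}{Conclusion.}
In both cases $\alpha'$ and the $p'_i$ with $i\ne j'$ identify $H'$ with the fiber product of $H_j$ and these $H'_i$. So we may assume that $\eta'_{j'}=\eta_j$ and $\alpha'=p'_{j'}$. By Remark~\ref{relative}(a),(c), the covers $p_j$ and $\alpha'$ have the same supports and matching non-abelian blocks.

By Remark~\ref{relative}(b), $W_N(p_j)\cong W_N(\pi)$, unless $K_j\cong N$ and $c\in S(R_N(\pi))$; in that case one divides by a line. The same holds for $\alpha'$, and by Part B the exception occurs on both sides or on neither.
\end{proof}

\begin{Theorem}\label{blocks}
Two block products $\pi,\pi'$ of $G$ are isomorphic if and only if
\begin{itemize}
\item[(a)] $\supp_N(\pi)=\supp_N(\pi')$ and $\dmult_N(\pi)=\dmult_N(\pi')$, for every finite indecomposable $G$-module $N$; and
\item[(b)] $\dmult_\zeta(\pi)=\dmult_\zeta(\pi')$, for every non-abelian block $\zeta$.
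\end{itemize}
\end{Theorem}

\begin{proof}
The conditions are necessary by Definition~\ref{dmult} and Lemma~\ref{KS}. Assume $\pi\approx\pi'$.

\step{Part A}{$I$ and $I'$ are countable.}
Starting with $E_0=G$, we construct compatible block products $\alpha_n\colon H\onto E_n$ and $\alpha'_n\colon H'\onto E_n$ over $G$ with $\alpha_n\approx\alpha'_n$. Given an open normal subgroup $U$ of $H$, the kernel of the projection onto some finitely many blocks of $\alpha_n$ lies in $U$. Applying Lemma~\ref{exchange} to these blocks in turn, we reach a stage $m$ with $\Ker\alpha_m\le U$. The same can be done for $H'$.

As $K$ and $K'$ are countably based, by alternating sides we achieve $\bigcap_n\Ker\alpha_n=1$ and $\bigcap_n\Ker\alpha'_n=1$. Then $H\cong\varprojlim E_n\cong H'$ over $G$.

\step{Part B}{Closed pairs.}
Fix the bijection $i\mapsto i'$ and isomorphisms $t_N\colon W_N(\pi)\to W_N(\pi')$. Call a pair $J\subseteq I$, $J'\subseteq I'$ \emph{closed} if:
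\begin{itemize}
\item[(i)] $\pi_J$ and $\pi'_{J'}$ have the same supports;
\item[(ii)] $i\mapsto i'$ maps the non-abelian indices in $J$ onto those in $J'$, and $\eta_i\sim_{\pi_J}\eta'_{i'}$ for these $i$;
\item[(iii)] for every $N$ we have $W_N(\pi)\cap T_N(\pi_J)=W_N(\pi_J)$, the same holds for $\pi'$ and $J'$, and $t_N$ maps $W_N(\pi_J)$ onto $W_N(\pi'_{J'})$.
\end{itemize}
The groups $\supp_N(\pi_J)$ and $W_N(\pi_J)$ are the unions of the corresponding groups for the finite subsets of $J$. Hence the union of a chain of closed pairs is closed.

Let $(J_1,J'_1)$ arise from a closed pair $(J,J')$ by adding countably many indices. We claim that adding countably many more yields a closed pair. Enlarge $(J_1,J'_1)$ to $(J_2,J'_2)$ so as to meet the following requirements and their mirror images.
\begin{itemize}
\item For $i\in J_1\sm J$, the class of $H_i/[K_i,K_i]$ lies in the support of $\pi'_{J'_2}$. If $K_i$ is non-abelian, then $i'\in J'_2$, and the class of Remark~\ref{twist} witnessing $\eta_i\sim_\pi\eta'_{i'}$ lies in the support of $\pi_{J_2}$.
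\item For $w$ in a set of representatives of $(W_N(\pi)\cap T_N(\pi_{J_1}))/W_N(\pi_J)$, we have $w\in W_N(\pi_{J_2})$ and $t_N(w)\in W_N(\pi'_{J'_2})$.
\end{itemize}
By (iii), the direct sum over $N$ of the last quotients embeds in the countable group $\bigoplus_NT_N(\pi_{J_1})/T_N(\pi_J)$. So there are only countably many nontrivial requirements, and each needs finitely many indices. Repeat this $\omega$ times. The union satisfies (ii) and (iii). It satisfies (i) because the supports of a block product are generated by push-outs of the classes of the $H_i/[K_i,K_i]$.

\step{Part C}{The general case.}
By Part B there is a continuous well-ordered chain of closed pairs $(J_\delta,J'_\delta)$ from $(\emptyset,\emptyset)$ to $(I,I')$ with countable steps. We construct compatible isomorphisms $H_{J_\delta}\to H'_{J'_\delta}$ over $G$, taking inverse limits at limit ordinals.

Given the $\delta$-th one, view the projections $\alpha\colon H_{J_{\delta+1}}\onto H_{J_\delta}$ and $\alpha'\colon H'_{J'_{\delta+1}}\onto H'_{J'_\delta}$ as covers of the same group. Each has countably many blocks. Apply Remark~\ref{relative} to $\pi_{J_{\delta+1}}$ and $\pi'_{J'_{\delta+1}}$. By (i) and (ii), $\alpha$ and $\alpha'$ have the same supports and matching non-abelian blocks. By (iii),
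$$W_N(\alpha)\cong W_N(\pi_{J_{\delta+1}})/W_N(\pi_{J_\delta})\cong W_N(\pi'_{J'_{\delta+1}})/W_N(\pi'_{J'_\delta})\cong W_N(\alpha').$$
So $\alpha\approx\alpha'$, and Part A gives the next isomorphism.
\end{proof}

\section{Formations of covers}

\begin{Definition}
A \textbf{formation} is a nonempty class $\calF$ of covers of $G$ that is closed under subcovers and under subdirect products. The latter means that $H\in\calF$ whenever $H/U_i\in\calF$ for a family of normal subgroups $U_i\le\Ker\pi$ with trivial intersection.

We call $\calF$ \textbf{classifiable} if there are a set $\Omega$, a cardinal $\kappa_0$, and cardinals $c_s(\pi)$, for $s\in\Omega$ and $\pi\in\calF$, such that:
\begin{itemize}
\item[(a)] $\pi\cong_G\pi'$ if and only if $c_s(\pi)=c_s(\pi')$ for all $s$;
\item[(b)] $c_s(\pi)$ is at most the maximum of $\kappa_0$ and the weight of $\pi$.
\end{itemize}
\end{Definition}

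Some bound like (b) is needed, or one could simply number the isomorphism classes. Supports are invariants of this kind, since a subset is a family of zeros and ones. By \cite[Lemma 9.3]{H1}, the covers whose fundament series has length at most $k$ form a formation. Theorem~\ref{Haran} says that it is classifiable for $k=1$.

\begin{Remark}\label{mono}
(a) Call a finite cover $E\onto G$ \textbf{monolithic} if its kernel contains exactly one minimal normal subgroup of $E$. Every cover $\pi$ is a subdirect product of monolithic subcovers. Indeed, for $1\ne x\in\Ker\pi$ take a normal subgroup of $H$ that is open in $\Ker\pi$ and is maximal among those avoiding $x$.

(b) If $E\in\calF$ has finite abelian kernel $N$, then $N\rtimes G\in\calF$, since it is a subcover of $E\times_GE$.

(c) If $N\rtimes G\in\calF$ and $L\le N$ is a submodule, then $L\rtimes G\in\calF$. Indeed, the maps $(n,l)\mapsto n$ and $(n,l)\mapsto n+l$ make $N\oplus L$ a subdirect product of two copies of $N$.
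\end{Remark}

Let $\calN$ be a set of representatives of the finite indecomposable $G$-modules $N$ with $N\rtimes G\in\calF$. Consider two conditions on the finite members of $\calF$:
\begin{itemize}
\item[(F1)] Every monolithic cover in $\calF$ is indecomposable or has abelian kernel.
\item[(F2)] There is no sequence $\cdots\to N_2\to N_1\to N_0$ of non-isomorphisms between modules in $\calN$ with all composites $N_n\to N_0$ nonzero.
\end{itemize}

\begin{Lemma}\label{structure}
If (F1) and (F2) hold, every $\pi\in\calF$ is a block product.
\end{Lemma}

\begin{proof}
Let $K=\Ker\pi$. Let $V\le K$ be the intersection of the kernels of the epimorphisms over $G$ from $H$ onto non-abelian indecomposable covers. By \cite[Proposition 6.10]{H1}, $H/V$ is the fiber product of these covers, so $K/V$ is perfect. By (F1) and Remark~\ref{mono}(a), $V\cap[K,K]=1$. Thus $K=[K,K]\times V$, and $[K,K]\cong K/V$ is a product of minimal normal subgroups of $H$. It remains to write the $G$-module $V\cong K/[K,K]$ as a product of finite modules. By Remark~\ref{mono}(b), its finite quotients are direct sums of modules in $\calN$.

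For $N\in\calN$ consider the pairing $\Hom_G(V,N)\times\Hom_G(N,V)\to F_N$ given by composition. Its left kernel $R_N$ consists of the maps with no right inverse. Choose maps $\varphi_i\colon V\to N_i$ that lift $F_N$-bases of all the spaces $\Hom_G(V,N)/R_N$. We show that $u=(\varphi_i)\colon V\to\prod_iN_i$ is bijective.

For a finite set $J$ of indices, linear independence gives $s_j\colon N_j\to V$, for $j\in J$, such that $\varphi_is_j$ has image $\delta_{ij}$ in $F_N$ whenever $N_i=N_j=N$. The matrix $(\varphi_is_j)$ is congruent to $1$ modulo the radical of $\End_G(\bigoplus_{j\in J}N_j)$, so it is invertible. Hence $u$ has dense image and is surjective.

Let $x\in\Ker u$, and let $\varphi\colon V\to N\in\calN$. Then $\varphi(x)=r(x)$ for some $r\in R_N$. By compactness, $r$ factors through a finite quotient $\bar V$ of $V$ such that $\bar V\to N$ has no right inverse. Decomposing $\bar V$, we get
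$$\varphi(x)=\sum_lg_l\psi_l(x),$$
where $\psi_l\colon V\to N'_l\in\calN$ and the $g_l\colon N'_l\to N$ are non-isomorphisms. So if $f\varphi(x)\ne0$ for some $f\colon N\to N_0$, then $fg_l\psi_l(x)\ne0$ for some $l$. If $x\ne0$, we may start with some $\varphi\colon V\to N_0\in\calN$ with $\varphi(x)\ne0$ and with $f=\mathrm{id}$. Iteration then contradicts (F2).
\end{proof}

\begin{Lemma}\label{wild1}
If (F1) fails, then for every ordinal $\nu$ there are at least $2^{|\nu|}$ non-isomorphic covers in $\calF$ of weight at most $\aleph_\nu$.
\end{Lemma}

\begin{proof}
Let $E\in\calF$ be monolithic, with non-abelian kernel $K$ and minimal normal subgroup $L<K$. For an infinite cardinal $\mu$ define $E_\mu\in\calF$, with kernel $K_\mu$, as follows.
\begin{itemize}
\item[(1)] If $L$ is not central in $K$, let $E_\mu$ be the fiber product of $\mu$ copies of $E$ over $E/L$.
\item[(2)] If $L$ is central in $K$, let $E_\mu$ be the fiber product of $\mu$ copies of $E$ over $G$, divided by the diagonal copy $\Delta$ of $L$. Here $\Delta$ is normal because $L$ is a $G$-module.
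\end{itemize}
In case (1) $[K,L]=L$, and in case (2) $L\le[K,K]$. So $[K_\mu,K_\mu]$ contains $L^\mu$, respectively $L^\mu/\Delta$, and has weight $\mu$.

For $\Sigma\subseteq\{\aleph_\beta\mid\beta<\nu\}$ let $H$ be the fiber product over $G$ of the $E_\mu$ with $\mu\in\Sigma$. Its kernel is $M=\prod_{\mu\in\Sigma}K_\mu$. We recover $\Sigma$ from the cover $H$.

\step{Claim}{If $M=P\times Q$ with $P,Q$ normal in $H$, then each $K_\mu$ is centralized by $P$ or by $Q$.}

In case (1), consider a coordinate map $H\onto E_\mu\onto E$. The images of $P$ and $Q$ are commuting normal subgroups of $E$ that generate $K$. They cannot both contain $L$, so one is trivial and the other is $K$. The composite map to $E/L$ is the same for all coordinates, and $K\ne L$. So the same one of $P,Q$ has trivial image in all coordinates, and it centralizes $K_\mu$.

In case (2), let $K_i\le K_\mu$ be the $i$-th copy of $K$, and $L_i$ its copy of $L$. Every nontrivial normal subgroup of $H$ in $K_i$ contains $L_i$. So exactly one of $[K_i,P]\le P$ and $[K_i,Q]\le Q$ is nontrivial. This partitions $\mu$ into $I_P$ and $I_Q$, with $L_i\le P$ for $i\in I_P$ and $L_i\le Q$ for $i\in I_Q$. Suppose that both parts are nonempty, and let $1\ne l\in L$. The element that equals $l$ on $I_P$ and $1$ on $I_Q$ is congruent modulo $\Delta$ to the one that equals $1$ on $I_P$ and $l^{-1}$ on $I_Q$. This gives a nontrivial element of $P\cap Q$, a contradiction. The claim follows.

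\smallskip
Thus $[P,K_\mu]$ is $1$ or $[K_\mu,K_\mu]$, and $[P,P]=[P,M]$ is a product of some of the $[K_\mu,K_\mu]$. As we may take $P=K_\mu$, the minimal nontrivial subgroups of the form $[P,P]$ are exactly the $[K_\mu,K_\mu]$. The set of their weights is $\Sigma$.
\end{proof}

\begin{Lemma}\label{wild2}
If (F2) fails, then for every uncountable regular $\kappa$ there are at least $2^\kappa$ non-isomorphic covers in $\calF$ of weight $\kappa$.
\end{Lemma}

\begin{proof}
Pontryagin duality turns a sequence as in (F2) into non-isomorphisms $h_n\colon D_n\to D_{n+1}$ of finite indecomposable modules. Since $D_0$ is finite, there are nonzero $x_n\in D_n$ with $h_n(x_n)=x_{n+1}$. We have
\begin{equation}\label{stuck}
x_n+\psi(x_{n+1})\ne0\qquad\text{for every }\psi\in\Hom_G(D_{n+1},D_n).
\end{equation}
Otherwise $\psi h_n$ is not nilpotent, so it is bijective, and $h_n$ is a split injection into an indecomposable module, hence an isomorphism.

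Let $\Theta\subseteq\kappa$ be a set of ordinals of cofinality $\omega$. For $\delta\in\Theta$ choose $\delta_0<\delta_1<\cdots$ with limit $\delta$. In the abstract module $\prod_{(n,\beta)\in\omega\times\kappa}D_n$ let $e_{n,\beta}$ be the coordinate inclusions, and define homomorphisms on $D_n$ by
$$y_{\delta,n}=\sum_{m\ge n}e_{m,\delta_m}h_{m-1}\cdots h_n=e_{n,\delta_n}+y_{\delta,n+1}h_n.$$
For $\gamma\le\kappa$ let $X(\gamma)$ be the sum of the images of the $e_{n,\beta}$ with $\beta<\gamma$ and of the $y_{\delta,n}$ with $\delta<\gamma$. Then $X_\Theta=X(\kappa)$ is a discrete torsion $G$-module of cardinality $\kappa$. It is the union of the continuous chain of smaller submodules $X(\gamma)$, for $\gamma<\kappa$.

Let $\gamma<\kappa$ be a limit ordinal. If $\gamma\notin\Theta$, discarding the coordinates with $\beta\ge\gamma$ is a retraction of $X_\Theta$ onto $X(\gamma)$. If $\gamma=\delta\in\Theta$, there is no retraction $r$. Indeed, for every $n$ the element $z=ry_{\delta,0}(x_0)$ satisfies
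$$z=\sum_{m\le n}e_{m,\delta_m}(x_m)+ry_{\delta,n+1}(x_{n+1}).$$
By \eqref{stuck}, its $(n,\delta_n)$-coordinate is nonzero. But the nonzero coordinates of an element of $X(\delta)$ have second indices bounded below $\delta$.

An isomorphism $X_\Theta\to X_{\Theta'}$ matches the terms of the two chains on a closed unbounded set, on which $\Theta$ and $\Theta'$ therefore agree. The ordinals of cofinality $\omega$ in $\kappa$ split into $\kappa$ disjoint stationary sets (\cite[Section II.4]{EM}). The unions of these sets give $2^\kappa$ non-isomorphic modules $X_\Theta$.

The dual $M_\Theta$ of $X_\Theta$ has weight $\kappa$ and is a submodule of a product of copies of the $N_n$. By Remark~\ref{mono}(c), $M_\Theta\rtimes G\in\calF$, and this cover determines $M_\Theta$.
\end{proof}

\begin{Theorem}\label{dichotomy}
Let $\calF$ be a formation of covers of a profinite group $G$. The following are equivalent:
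\begin{itemize}
\item[(a)] $\calF$ is classifiable.
\item[(b)] Every member of $\calF$ is a fiber product of finite covers.
\item[(c)] $\calF$ satisfies (F1) and (F2).
\end{itemize}
If these conditions hold, the supports and direct multiplicities are complete invariants on $\calF$. If they fail, then for every ordinal $\nu$ there are at least $2^{|\nu|}$ non-isomorphic covers in $\calF$ of weight at most $\aleph_{\nu+1}$.
\end{Theorem}

\begin{proof}
Lemma~\ref{structure} gives (c) $\Rightarrow$ (b), and Theorem~\ref{blocks} gives (b) $\Rightarrow$ (a). If (c) fails, Lemmas~\ref{wild1} and \ref{wild2} give the stated lower bound.

Assume (a). Take an infinite $\mu\ge|\Omega|+\kappa_0$ and put $\nu=2^\mu$. There are $\nu$ cardinals up to $\aleph_{\nu+1}$. So $\calF$ has at most $\nu^{|\Omega|}\le\nu<2^\nu$ isomorphism classes of weight at most $\aleph_{\nu+1}$. Hence (c) holds.
\end{proof}

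\begin{Example}
(a) For no $G$ are the covers of length at most two classifiable, because $S_3\times G\onto G$ violates (F1). Neither are the covers with abelian kernel, because the epimorphisms $C_{p^{n+1}}\onto C_{p^n}$ violate (F2).

(b) Let $G$ be finite, and let $\calF$ consist of the covers with elementary abelian $p$-kernel. Then (F2) says that $\mathbb{F}_p[G]$ has finite representation type (\cite{Au}). By Higman's theorem \cite{Hi}, $\calF$ is therefore classifiable if and only if the Sylow $p$-subgroups of $G$ are cyclic.
\end{Example}

In Theorem~\ref{Haran} one family of invariants governs both isomorphism and domination. No formation with a non-fundamental member has such a family:

\begin{Proposition}
If a formation contains a non-fundamental cover, then it contains two non-isomorphic covers that dominate each other.
\end{Proposition}

\begin{proof}
A subdirect product of indecomposable covers is fundamental. So, by Remark~\ref{mono}(a), the formation contains a monolithic $\eta$ that is not indecomposable. Let $\zeta\mle\eta$ be indecomposable. Then $\eta^{(\omega)}$ and $\eta^{(\omega)}\times_G\zeta$ dominate each other. Since $\eta,\zeta$ are blocks and $|\Ker\zeta|<|\Ker\eta|$, Lemma~\ref{KS} shows that these covers are not isomorphic.
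\end{proof}

Finally, domination by itself escapes all cardinal invariants, even without a bound on their size. The counting argument is that of Perles \cite{Pe}.

\begin{Proposition}\label{no order}
Let $G$ be any group. There is no family $(c_s)_{s\in\Omega}$ of cardinal invariants, indexed by a set, such that for all covers $\pi,\pi'$ of $G$ of length at most two, $\pi'\mle\pi$ if and only if $c_s(\pi')\le c_s(\pi)$ for all $s$.
\end{Proposition}

\begin{proof}
Suppose there is one. Choose sets $\mathcal A,\mathcal B$ of infinite cardinals with $|\mathcal B|>|\Omega|$ and $|\mathcal A|>|\Omega|^{|\mathcal B|}$, and a cardinal $\kappa$ above all their elements. Let $D_a=C_3^a\rtimes C_2$, with $C_2$ acting by inversion. For $a\in\mathcal A$ and $b\in\mathcal B$ put
$$P_{a,b}=(D_{a^+})^{b^+},\qquad Q_{a,b}=(D_a)^\kappa\times(D_\kappa)^b.$$
Identify each such group $P$ with the cover $P\times G\onto G$, which has length two. Then domination means that one group maps onto the other.

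Count the characters $\chi\colon P\to\{\pm1\}$ with $\dim H^1(P,\mathbb F_3(\chi))>a$. Their number cannot grow on passing to a quotient. It is $b^+$ for $P_{a,b}$ and $b$ for $Q_{a,b}$. So $P_{a,b}\not\mle Q_{a,b}$, and there is $s(a,b)\in\Omega$ with $c_{s(a,b)}(P_{a,b})>c_{s(a,b)}(Q_{a,b})$. On the other hand, $P_{a,b}\mle Q_{a',b'}$ whenever $a<a'$ or $b<b'$.

There are $a<a'$ with $s(a,\cdot)=s(a',\cdot)$, and then $b'<b$ with $s(a,b)=s(a',b')$. For this index $s$,
$$c_s(P_{a,b})\le c_s(Q_{a',b'})<c_s(P_{a',b'})\le c_s(Q_{a,b})<c_s(P_{a,b}),$$
a contradiction.
\end{proof}

\end{document}
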